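# Localization of all modes in the Legendre landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove localization for the tight-binding chain whose on-site potential is the Legendre symbol modulo a prime $p$. The results hold at every nonzero coupling, for every large prime, and over the whole spectrum. Every eigenmode has spatial extent at most $p^{1-c}$, and a wave packet started at any site stays within distance $p^{1/2+\varepsilon}$ up to times $\exp(p^c)$. After adding a generic uniform field, which may be as weak as $\exp(-p^c)$, every eigenmode has a single center. Beyond distance $p^{1/2+\varepsilon}$ from that center it decays at the Lyapunov rate of the Anderson–Bernoulli model. For typical modes this decay sets in at a distance independent of $p$, and the distribution of mode extents converges to that of the random model. The field cannot be omitted: for $p\equiv1\pmod 4$ the field-free modes are mirror symmetric, and their level spacings are not Poissonian.

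## I. Introduction

Independent random potentials localize all waves in one dimension, even when they take only two values [1,2]. It is natural to ask whether an arithmetic sequence can do the same. Dal Negro, Zhu, Chen, Prado and Pinheiro [3] studied this question numerically for the Liouville function, the Möbius function and the Legendre sequence. In chains of $3\times10^4$ to $10^5$ sites they found that all modes are strongly localized and that the level spacings follow the Poisson law.

Rigorous results on such potentials are much weaker. Remling's theorem excludes absolutely continuous spectrum for finitely valued half-line potentials that are not eventually periodic [4]. For the Möbius potential, Bourgain proved that solutions grow exponentially along a subsequence at almost every energy, and he left localization open [5]. Statements about almost every energy do not control the eigenmodes, whose energies may all be exceptional. We know of no published localization theorem for the modes of any of the three chains.

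In this paper we prove such a theorem for the Legendre chain. Let $\chi(n)=(\frac np)$ and $N=p-1$, and consider

$$
(H_F\psi)_n=\psi_{n-1}+\psi_{n+1}+\big(g\chi(n)+Fn\big)\psi_n,\qquad 1\le n\le N, \tag{1}
$$

with $\psi_0=\psi_p=0$. The structure of Ref. [3] corresponds to $g=1$ and $F=0$. For $F=0$ we bound the extent of every mode and the spreading of every wave packet. For all but a fraction $1/p$ of the fields in a very short interval, we determine the exponential decay rate of every mode.

The difficulty is that the Legendre sequence is known to imitate random signs only on windows of length $O(\log p)$. Such information cannot exclude resonances between distant parts of the chain, and these resonances do occur. We show that the single parameter $F$ removes all of them at once, after which statistics on short windows are enough.

Arbitrarily small perturbations with a free parameter at each site can localize any bounded potential on an infinite chain [6,7]. Our field plays a different role. It can be far smaller than the level spacing, and the decay rate does not depend on it. Using one monotone parameter against resonances is in the spirit of Simon and Wolff [8]. Using the Legendre symbol in place of random signs follows Refs. [9,10].

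Section II collects the arithmetic and probabilistic background. Section III bounds the extent of the modes. Section IV treats exponential localization, dynamics and level statistics, and Section V concludes. Appendix A proves the main theorem, using a correlation estimate derived in Appendix B.

## II. Arithmetic and probabilistic background

Put $v(n)=\chi(n)$ if $p\nmid n$, and $v(n)=1$ otherwise. For a nonempty set $S$ of integers that are distinct modulo $p$, write $v_S(n)=\prod_{h\in S}v(n+h)$. Weil's theorem [11] bounds the complete sum of $\prod_{h\in S}\chi(n+h)$ by $(|S|-1)\sqrt p$. Therefore

$$
\Big|\sum_{n \bmod p}v_S(n)\Big|\le 2|S|\sqrt p. \tag{2}
$$

Let $\mathcal A$ be a condition on the signs at $s$ positions that are distinct modulo $p$. Its indicator is a linear combination of the $2^s$ products of these signs. The coefficients have modulus at most one. The constant term is the probability $\mathbb P(\mathcal A)$ for independent fair signs. By Eq. (2),

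$$
\Big|\frac1p\#\{n \bmod p:\ v(n+\cdot)\in\mathcal A\}-\mathbb P(\mathcal A)\Big|\le \frac{2s\,2^s}{\sqrt p}. \tag{3}
$$

The field-free transfer matrices are

$$
M_{n,n'}(E)=A_{n'}\cdots A_{n+1},\qquad A_j=\begin{pmatrix}E-gv(j)&-1\\1&0\end{pmatrix}.
$$

We use the Frobenius norm for these matrices. Replacing $v$ by independent fair signs gives the Anderson–Bernoulli model, whose Lyapunov exponent we denote by $\gamma(E)$.

We need the following known facts about that model (Ref. [2], Secs. 2 and 3; see also Ref. [12]). For $g\ne0$, the function $\gamma$ is continuous and positive on $\Sigma=[-2-|g|,2+|g|]$. For each $\alpha>0$ there are $a,C>0$ such that, for all $\ell\ge1$ and $E\in\Sigma$,

$$
\mathbb P\big(\,|\ell^{-1}\log\|M_{0,\ell}(E)\|-\gamma(E)|\ge\alpha\,\big)\le Ce^{-a\ell}. \tag{4}
$$

From now on we fix $g\neq0$, put $\gamma_0=\min_\Sigma\gamma$, and fix $0<\varepsilon<\min(\gamma_0/2,1/4)$. The positive constants $c$ and $C$ depend only on $g$ and $\varepsilon$ and may change from line to line. The prime $p$ is large in terms of $g$ and $\varepsilon$. We always take $0\le F\le p^{-3}$. The spectrum of $H_F$ is simple, and it lies in $\Sigma$ because $2\cos(\pi/p)+p^{-2}\le2$.

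## III. Resonant sites and mode extent

A *mode* is a real normalized eigenvector $\psi$ of $H_F$, and $E$ denotes its energy. Its *center* $x$ is the first site at which $|\psi_n|$ is largest. Its mode spatial extent (MSE) [3] and its envelope are

$$
\mathrm{MSE}=\Big(\sum_n\psi_n^4\Big)^{-1},\qquad \rho_n=(\psi_n^2+\psi_{n+1}^2)^{1/2}\quad(0\le n\le N).
$$

The one-step transfer matrices and their inverses have norm at most $\Lambda=2|g|+5$, with or without the field. Hence $\Lambda^{-1}\le\rho_{n+1}/\rho_n\le\Lambda$ and $\gamma\le\log\Lambda$.

Set $\alpha=\varepsilon/20$. Cover $\Sigma$ by finitely many closed intervals $I_i$, on each of which $\gamma$ is within $\alpha$ of a constant $\gamma_i$. We call a site $n$ *$(\ell,E)$-resonant* if, for some $i$ with $E\in I_i$,

$$
\max(\|M_{n-\ell,n}\|,\|M_{n,n+\ell}\|)\ge e^{(\gamma_i+2\alpha)\ell}
\quad\text{or}\quad
\|M_{n-\ell,n+\ell}\|\le e^{2(\gamma_i-2\alpha)\ell}.
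$$

This condition involves only the $2\ell$ signs in $(n-\ell,n+\ell]$. For random signs it has probability at most $Ce^{-a\ell}$, by Eq. (4). The squared norms are polynomials in $E$ of degree at most $4\ell$. The energies at which a given site is resonant therefore form a union of at most $C\ell$ closed intervals.

We use scales $\ell_0\le\ell\le\ell_1$, where $\ell_0$ is a large constant and $\ell_1=\lfloor c_1\log p\rfloor$. We choose $c_1>0$ so small that, throughout this range,

$$
\Lambda^{2\ell}\le\sqrt p,\qquad 8\ell\,16^\ell p^{-1/2}\le e^{-a\ell}. \tag{5}
$$

The following estimate is an elementary relative of the avalanche principle [13].

**Lemma 1.** *Let $\psi$ be a mode, and put $m=\gamma(E)-\varepsilon/2$. If $\ell\le n\le N-\ell$ and $n$ is not $(\ell,E)$-resonant, then*

$$
\max(\rho_{n-\ell},\rho_{n+\ell})\ge e^{m\ell}\rho_n,\qquad
\Big|\log\frac{\rho_{n\pm\ell}}{\rho_n}\Big|\le\Big(\gamma(E)+\frac\varepsilon2\Big)\ell. \tag{6}
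$$

*Proof.* Let $A$ and $B$ be the transfer matrices from $n-\ell$ to $n$ and from $n$ to $n+\ell$, with the field included. The field changes a product of at most $2\ell$ factors by at most $2\ell\Lambda^{2\ell}p^{-2}\le1$. Consequently

$$
\|A\|,\|B\|\le2e^{(\gamma+3\alpha)\ell},\qquad \|BA\|\ge\tfrac12e^{2(\gamma-3\alpha)\ell}.
$$

Since $\|A^{-1}\|=\|A\|$ and $\|B^{-1}\|=\|B\|$, the second inequality in (6) follows.

Let $e=(\psi_{n+1},\psi_n)^T/\rho_n$, and let $f$ be a unit vector orthogonal to $e$. Because $\det A=1$, we have $|A^Tf|=|A^{-1}e|$. Writing $BA=B(ee^T+ff^T)A$ gives

$$
\|BA\|\le|Be|\,\|A\|+\|B\|\,|A^{-1}e|.
$$

Thus one of $|Be|=\rho_{n+\ell}/\rho_n$ and $|A^{-1}e|=\rho_{n-\ell}/\rho_n$ is at least $\frac18e^{(\gamma-9\alpha)\ell}\ge e^{m\ell}$. ∎

This already excludes extended modes at every energy, including in the field-free chain.

**Theorem 1.** *For every $0\le F\le p^{-3}$,*

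$$
c\log p\le\max_\psi\mathrm{MSE}(\psi)\le p^{1-c}.
$$

*Proof.* Fix a mode and take $\ell=\ell_1$. Let $\mathcal B$ consist of the sites that are $(\ell,E)$-resonant or within $\ell$ of an end. Equations (3)–(5) give $|\mathcal B|\le p^{1-c}$. Lemma 1 and $\sum_n\rho_n^2=2$ give

$$
\sum_{n\notin\mathcal B}\rho_n^2\le4e^{-2m\ell}\le\tfrac12 .
$$

At least half of the intensity therefore lies in $\mathcal B$, and the Cauchy–Schwarz inequality yields $\mathrm{MSE}\le4|\mathcal B|$.

For the lower bound, suppose that $g\chi=|g|$ on $L$ consecutive sites. A half sine wave on these sites shows that the highest energy is at least $|g|+2-\pi^2/(L+1)^2$. On the other hand, every mode satisfies

$$
E\le|g|+2+p^{-2}-\|\nabla\psi\|^2,\qquad \|\nabla\psi\|^2=\sum_{n=0}^N(\psi_{n+1}-\psi_n)^2 .
$$

The highest mode thus has $\|\nabla\psi\|\le4/(L+1)$. Since $2\psi_x^2\le\sum_n|\psi_{n+1}^2-\psi_n^2|\le2\|\nabla\psi\|$, we obtain

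$$
\mathrm{MSE}\ge\psi_x^{-2}\ge(L+1)/4 .
$$

By Eq. (3), a run of length $L=\lfloor\frac15\log_2p\rfloor$ occurs at more than $L$ positions modulo $p$. At least one of these runs avoids the multiples of $p$. ∎

The largest extent therefore grows with the size of the system. The proof also shows that an upper bound $p^{1/4-c}$ would improve Burgess's bound $O(p^{1/4}\log p)$ on runs of consecutive residues or non-residues [14].

## IV. Localization and level statistics

Adapting a notion of Klopp and Schenker [15], we define the *onset length* $R$ of a mode as the least positive integer such that

$$
e^{-(\gamma(E)+\varepsilon)|n-x|}\le\rho_n\le e^{-(\gamma(E)-\varepsilon)|n-x|}
\qquad\text{whenever }|n-x|\ge R,\ \ 0\le n\le N. \tag{7}
$$

The upper bound alone places half of the intensity within distance $R+C$ of the center. It follows that

$$
\psi_x^{-2}\le\mathrm{MSE}\le CR. \tag{8}
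$$

The intensities of all modes at any one site sum to one. Hence *a site is the center of at most $Cr$ modes with $R\le r$.*

Let $D\ge3\log p$ and $\delta=e^{-D}p^{-4}$. We call a field $F\in[0,e^{-D}]$ *admissible* if, for every $1\le n<N$, the restrictions of $H_F$ to $[1,n]$ and $[n+1,N]$ have spectra at distance at least $\delta$.

**Lemma 2.** *The inadmissible fields fill at most a fraction $1/p$ of $[0,e^{-D}]$. If $F$ is admissible, every mode satisfies*

$$
\rho_{n'}\le e^{3D}\rho_n\qquad\text{whenever }x\le n\le n'\text{ or }n'\le n\le x. \tag{9}
$$

*Proof.* The eigenvalues of each restriction are simple. By the Hellmann–Feynman formula, the derivative of each with respect to $F$ is the mean position of its eigenvector. This is at most $n$ on the left of the cut and at least $n+1$ on the right. A given left level and a given right level are therefore within $\delta$ of each other only on a set of fields of length at most $2\delta$. Summing over cuts and pairs of levels gives at most $N^3\delta/2\le e^{-D}/p$.

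Now let $\psi^-$ and $\psi^+$ be the parts of a mode to the left and right of the cut at $n$. They solve the restricted eigenvalue equations with errors of norm $|\psi_{n+1}|$ and $|\psi_n|$, respectively. Admissibility gives

$$
\delta\le\frac{|\psi_{n+1}|}{\|\psi^-\|}+\frac{|\psi_n|}{\|\psi^+\|},
\qquad\text{so}\qquad \min_\pm\|\psi^\pm\|\le\frac{2\rho_n}\delta .
$$

The part containing $x$ has norm at least $N^{-1/2}$. The other part therefore has norm at most $2\sqrt N\rho_n/\delta\le e^{3D}\rho_n$. This proves (9) for $n\ne x$. For $n=x$ it follows from $\rho_x\ge N^{-1/2}$. ∎

Inequality (9) says that a mode which has decayed cannot build up a second peak. In Appendix A we combine it with Lemma 1 to prove our main result.

**Theorem 2.** *Let $3\log p\le D\le p^c$, and let $F\in[0,e^{-D}]$ be admissible. Then the modes of $H_F$ have the following properties.*

1. *Every mode has $R\le\sqrt p\,D^C$.*
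2. *All but at most $p^{1/2+\varepsilon}$ modes have $R\le D^C$.*
3. *For every $r\ge1$, the fraction of modes with $R>r$ is at most $Ce^{-cr}+p^{-c}$.*

For $D=3\log p$, every mode is thus confined to one interval of length $\sqrt p(\log p)^C$. For $D=p^c$ with $c$ small, the length is still below $p^{1/2+\varepsilon}$. The exponent $1/2$ does not depend on the coupling.

We next identify the distribution of the extents.

**Corollary 1.** *Let $p\to\infty$, with $D$ and $F$ as in Theorem 2. The empirical distribution of $(E,\mathrm{MSE})$ over the modes converges weakly. The limit is the law of $(E,\mathrm{MSE})$ for a normalized eigenfunction $\phi$ of the Anderson–Bernoulli operator on $\mathbb Z$, selected with probability $\phi_0^2$.*

*Proof.* Select a mode uniformly, and then a site $n$ with probability $\psi_n^2$. The site $n$ is then uniformly distributed. Extend $\psi$ by zero and consider the triple $(v(n+\cdot),E,\psi_{n+\cdot})$.

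By part 3 of Theorem 2, the conditions $R\le r$ and $|n-x|\le2r$ hold with probability at least $1-Ce^{-cr}-p^{-c}$. They confine $\psi_{n+\cdot}$ to a compact subset of $\ell^2(\mathbb Z)$ that depends only on $r$. The laws of the triples are therefore tight.

Let $(u,E,\phi)$ be a limit in distribution. By Eq. (3), $u$ consists of independent fair signs. The vector $\phi$ is a normalized eigenfunction, with energy $E$, of the operator $H^u$ with potential $gu$.

For a polynomial $f$, the conditional mean of $f(E)$ given $n$ is $\langle n|f(H_F)|n\rangle$. Away from the ends, this is a local function of the signs up to an error tending to zero. Hence, given $u$, the limiting energy is distributed according to the spectral measure of $H^u$ at the origin.

Constancy of the Wronskian makes the eigenvalues of $H^u$ simple, so $(u,E)$ determines $\phi$ up to sign. Finally, the MSE is continuous on the unit sphere of $\ell^2(\mathbb Z)$. ∎

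By Eq. (8), the limiting MSE distribution has an exponentially decaying tail. It is therefore not exactly log-normal, the form used for the fits in Ref. [3].

Because the field is so weak, Theorem 2 also controls the dynamics of the field-free chain. Let $P_T(y,r)$ be the largest probability, over times $|\tau|\le T$, of finding the state $e^{-i\tau H_0}|y\rangle$ at distance more than $r$ from $y$.

**Corollary 2.** *If $p\le T\le\exp(p^c)$, then*

$$
\max_yP_T\big(y,\sqrt p(\log T)^C\big)\le\frac4{T^2},\qquad
\frac1N\sum_{y=1}^NP_T(y,r)\le Ce^{-cr}+p^{-c}.
$$

*Proof.* Take $D=3\log T$ and an admissible $F$. Replacing $H_0$ by $H_F$ changes the evolved state by at most $Tpe^{-D}\le1/T$ in norm. Expand that state in the modes of $H_F$, and consider its part at distance more than $2r$ from $y$.

A mode with $R\le r$ contributes norm at most $e^{-\gamma_0|x-y|/2}$ if $|x-y|\ge r$, and at most $Ce^{-\gamma_0r/2}$ otherwise. Each site is the center of at most $Cr$ such modes, so together they contribute at most $Ce^{-cr}$.

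For $r=\sqrt pD^C$ there are no other modes, which gives the first bound. For general $r$, the other modes contribute squared norm at most $\sum_{\psi:R>r}\psi_y^2$. The average of this sum over $y$ is the fraction bounded in part 3 of Theorem 2. ∎

Finally, we show that neither the field in Theorem 2 nor a time limit in Corollary 2 can be dispensed with. The mechanism is the formation of doublets, which is familiar from mirror-symmetric random chains [16].

**Theorem 3.** *Let $p\equiv1\pmod4$. Every mode of $H_0$ is even or odd under $n\mapsto p-n$. At least $p/2-p^{1/2+\varepsilon}$ of the nearest-neighbor level spacings of $H_0$ are smaller than $\exp(-p^c)$.*

*Proof.* Here $\chi(p-n)=\chi(n)$, and the spectrum is simple. This gives the first statement.

For the second, take $D=p^c$ and an admissible $F$. Choose $c$ so small that the bound $R_*=\sqrt pD^C$ of Theorem 2 is at most $p^{(1+\varepsilon)/2}$. At most $CR_*$ modes of $H_F$ are centered within $2R_*$ of the midpoint, since each has half of its intensity in one fixed interval of length $CR_*$. Thus one side contains the centers of at least $N/2-CR_*$ of the remaining modes. Each of these has norm at most $e^{-D}$ on the opposite side.

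These modes and their mirror images satisfy $\|(H_0-E)\psi\|\le pe^{-D}$. Their Gram matrix differs from the identity by at most $2e^{-D}$ in each entry.

Let $I$ be a connected component of the $e^{-D/2}$-neighborhood of their energies, and suppose that it contains $k$ of these energies. The spectral projection of $H_0$ onto $I$ changes each of the corresponding $2k$ vectors by at most $pe^{-D/2}$. The projected vectors are therefore linearly independent.

It follows that $I$ contains at least $2k$ levels of $H_0$, and hence at least $k$ spacings. Since $|I|\le2pe^{-D/2}$, summing over the components proves the claim. ∎

For these primes, any limiting distribution of the spacings, in units of their mean, has mass at least $1/2$ at zero. It cannot be the Poisson law. By parity, the infinite-time average of a wave packet started at any site also has equal weight on the two halves of the chain. The prime $29989$ used for the mode profiles in Ref. [3] belongs to this class.

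## V. Conclusions

We have proved that the Legendre chain has no extended modes and confines wave packets for stretched-exponentially long times. A generic field far below the level spacing localizes every mode around a single center, with the decay rate and the extent distribution of the Anderson–Bernoulli model. This gives a rigorous form of the localization observed in Ref. [3], at all nonzero couplings. It also qualifies that picture: the largest extent diverges with $p$, and Poisson statistics fail for half of the primes.

Our results are asymptotic in $p$, and we have not evaluated the constants. We do not prove single-center localization or Poisson statistics at $F=0$ for $p\equiv3\pmod4$. We also prove nothing about the Liouville and Möbius chains, for which the analogue of Eq. (2) would be a strong form of Chowla's conjecture.

## Appendix A: Estimates for the onset length

We prove Theorem 2. The exponent $c$ in the restriction $D\le p^c$ is chosen last, after all other constants. We write $m=\gamma(E)-\varepsilon/2$ as before.

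### 1. Decay at large distances

Put $\eta=D^{-2}$ and $\ell=\lceil(3/a)\log D\rceil$. Then $\ell_0\le\ell\le\min(\ell_1,D)$. Appendix B provides a length $w\ge D^2$ and a set $U\subset\mathbb Z$, both independent of the energy, with the following property. For every $E\in\Sigma$ and every interval $J\subset[1,N]$,

$$
\#\{n\in J:\ n\text{ is }(\ell,E)\text{-resonant}\}\le2\eta(|J|+w)+|U\cap J'|, \tag{A1}
$$

where $J'$ is $J$ extended by $w$ sites to the left. We may choose $w$ and $U$ in either of two ways:

$$
w=\lceil\sqrt p\,\rceil,\qquad |U|\le D^C\sqrt p; \tag{A2}
$$

$$
w\le D^C,\qquad |U|\le D^Cp^{(1+\varepsilon)/2}. \tag{A3}
$$

Let $t(x)$ be the least integer not smaller than $w$ such that

$$
|U\cap[x-2t,x+2t]|\le\eta t\qquad\text{for all integers }t\ge t(x).
$$

We claim that every mode centered at $x$ has $R\le t(x)$.

Let $t=|n-x|\ge t(x)$. Move from $x$ toward $n$ along the points $y_i=x\pm i\ell$, where $0\le i\le\nu=\lfloor t/\ell\rfloor$. By (A1), the number $q$ of resonant points among $y_1,\dots,y_{\nu-1}$ is at most $5\eta t$. These points divide the $\nu$ steps into at most $q+1$ runs. Put

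$$
d_i=\log(\rho_{y_i}/\rho_{y_{i-1}}),\qquad\text{so that}\qquad |d_i|\le\ell\log\Lambda .
$$

If $y_i$ is a nonresonant interior point and $d_i>-m\ell$, then Lemma 1 forces $d_{i+1}\ge m\ell$. Within a run, the steps therefore satisfy $d_i\le-m\ell$ until the first exception, and all later steps satisfy $d_i\ge m\ell$. By (9), there are at most $3D/(m\ell)$ of these later steps.

Thus all but $(q+1)\big(1+3D/(m\ell)\big)$ steps satisfy $d_i\le-m\ell$. By the second inequality in (6), all but $q+1$ steps satisfy $d_i\ge-(\gamma(E)+\varepsilon/2)\ell$.

We sum these bounds. The passage from $y_\nu$ to $n$ changes $\log\rho$ by at most $\ell\log\Lambda$, and $|\log\rho_x|\le D$. We obtain

$$
\big|\log\rho_n+\gamma(E)t\big|\le\frac{\varepsilon t}2+CD(q+1)\le\frac{\varepsilon t}2+\frac{Ct}D\le\varepsilon t,
$$

where we used $q\le5t/D^2$ and $t\ge D^2$. This proves the claim.

Since $t(x)\le w+|U|/\eta$, the choice (A2) gives part 1.

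For part 2 we use (A3). It suffices to count the modes with $t(x)>w$. For such a mode, put $t=t(x)-1$. By minimality of $t(x)$, the set $U$ has density greater than $\eta/5$ in $[x-2t,x+2t]$. This interval also carries half of the intensity of the mode, because $R\le t+1$.

Let $U^*$ be the union of these intervals. A finite family of intervals has a subfamily with the same union in which no point is covered more than twice. Hence $|U^*|\le10|U|/\eta$. The total intensity of all modes on $U^*$ is at most $|U^*|$. The number of modes in question is therefore at most

$$
2|U^*|\le20D^2|U|\le p^{1/2+\varepsilon}.
$$

### 2. Decay at short distances

Part 3 uses a two-box estimate of the kind standard in multiscale analysis [17]. We now let $\ell$ range over $[\ell_0,\ell_1]$ and put $L_\ell=\lfloor e^{a\ell/2}\rfloor$, which is at most $\sqrt p$ by (5). Call $x$ *$\ell$-isolated* if there are no $E\in\Sigma$ and $y$ with $2\ell\le|y-x|\le L_\ell$ for which both $x$ and $y$ are $(\ell,E)$-resonant.

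For random signs and fixed $x$ and $y$, the two sets of resonant energies are independent. Each is a union of at most $C\ell$ closed intervals. If the two sets meet, an endpoint of one of them belongs to the other. Conditioning on the set that supplies the endpoint shows that this has probability at most $C\ell e^{-a\ell}$.

The event involves $4\ell$ signs, so Eqs. (3) and (5) give the same bound for its frequency in the Legendre sequence. Summing over $y-x$, we find

$$
\#\{1\le x\le N:\ x\text{ is not }\ell\text{-isolated}\}\le Cpe^{-a\ell/3}. \tag{A4}
$$

Put $K=\lceil12\varepsilon^{-1}\log\Lambda\rceil$, and let $s_0\ge\ell_0$ be a large constant. Consider a mode with $R\le D^C$, as in part 2, whose center is farther than $L_{\ell_1}$ from both ends. Suppose that its center $x$ is $\ell$-isolated for all $s\le\ell\le\ell_1$, where $s_0\le s\le\ell_1$. We claim that $R\le Ks$.

At each of these scales the center is $(\ell,E)$-resonant. Otherwise Lemma 1 would give an envelope value greater than $\sqrt2|\psi_x|$, which is impossible. Consequently all sites $y$ with $2\ell\le|y-x|\le L_\ell$ are nonresonant.

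Let $t=|n-x|$ lie in $[K\ell,L_\ell/3]$. Starting from $n$, apply the first inequality in (6) repeatedly. Each step increases the envelope by a factor of at least $e^{m\ell}$, so the direction never reverses. At least $(t-2\ell)/\ell$ steps are available in either direction. Since $\rho\le1$,

$$
\rho_n\le e^{-m(t-2\ell)}\le e^{-(\gamma(E)-\varepsilon)t}. \tag{A5}
$$

Next move from $x$ to $n$ in steps of length $\ell$. We use the second inequality in (6) except on the first two steps and the final incomplete step. This gives

$$
\rho_n\ge\rho_x\Lambda^{-3\ell}e^{-(\gamma(E)+\varepsilon/2)t}\ge\rho_x\,e^{-(\gamma(E)+3\varepsilon/4)t}. \tag{A6}
$$

For large $s_0$, the ranges $[K\ell,L_\ell/3]$ overlap and cover $[Ks,L_{\ell_1}/3]$. Also $L_{\ell_1}/3\ge D^C\ge R$. Thus the upper bound in (7) holds for all $t\ge Ks$. Equation (8), which needs only this upper bound, gives $\rho_x\ge(CKs)^{-1/2}\ge e^{-\varepsilon Ks/4}$. Inserting this in (A6) gives the lower bound in (7) and proves the claim.

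It remains to count. If the least possible $s$ for a center exceeds $s_0$, that center is not $(s-1)$-isolated. By (A4), at most $Cpe^{-as/3}$ centers have this value of $s$. Each carries at most $Cs$ modes with $R\le Ks$. Summing over $s>r/K$ gives at most $Cpe^{-cr}$ modes. The case $r<Ks_0$ is covered by enlarging $C$.

We have omitted two kinds of modes. The first are the at most $p^{1/2+\varepsilon}$ exceptions in part 2. The second have $R\le D^C$ and a center that is not $\ell_1$-isolated or lies within $L_{\ell_1}$ of an end. There are at most $p^{1-c'}$ such centers, with $c'>0$ independent of $D$, and each carries at most $CD^C$ of these modes. For $D\le p^c$ with $c$ small, the two kinds together number at most $p^{1-c}$. This proves part 3. ∎

## Appendix B: Correlation properties on short intervals

We prove (A1)–(A3) by the moment method of Davenport and Erdős [18]. Take $\eta$ and $\ell$ as in the first part of Appendix A. For random signs, a site is then $(\ell,E)$-resonant with probability at most $\eta$. Put $\theta=\eta4^{-\ell}$. There is a constant $b\ge2$ such that $4^\ell\le\theta^{-1}\le D^b$.

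For an integer $w\le p/2$, let $U$ be the set of $y\in[-p,p)$ such that

$$
\Big|\sum_{i=1}^wv_S(y+i)\Big|>\theta w\qquad\text{for some nonempty }S\subset(-\ell,\ell].
$$

Expand the indicator of resonance in the $4^\ell$ products $v_S$, as in Section II. If $y\in[-p,p)\setminus U$, then at every energy the interval $(y,y+w]$ contains at most $\eta w+4^\ell\theta w=2\eta w$ resonant sites. If $y\in U$, it contains at most $w$. Each site of $J$ belongs to exactly $w$ such intervals with $y\in J'$. Summing over $y\in J'$ and dividing by $w$ proves (A1).

To bound $|U|$, fix $S$ and expand the $2k$-th power of the sum defining $U$. The term indexed by $(i_1,\dots,i_{2k})$ equals $v_{S'}(y)$, where $S'$ is the symmetric difference of the sets $S+i_j$ and $v_\emptyset=1$. The set $S'$ is empty exactly when

$$
\Big(\sum_jz^{i_j}\Big)\Big(\sum_{h\in S}z^h\Big)=0\quad\text{in }\mathbb F_2[z,z^{-1}].
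$$

This ring has no zero divisors. Hence $S'$ is empty only if each value occurs an even number of times among the $i_j$, and there are at most $(2kw)^k$ such tuples.

For every other tuple, $S'$ has at most $4k\ell$ elements. They are distinct modulo $p$ because $w+2\ell<p$. Equation (2) now gives

$$
\sum_{y\bmod p}\Big(\sum_{i=1}^wv_S(y+i)\Big)^{2k}\le p(2kw)^k+8k\ell\sqrt p\,w^{2k}.
$$

We apply Markov's inequality and sum over $S$ and over the two periods in $[-p,p)$. The result is

$$
|U|\le2D^{b(2k+1)}\Big[p\Big(\frac{2k}w\Big)^k+8k\ell\sqrt p\Big]. \tag{B1}
$$

Taking $k=1$ and $w=\lceil\sqrt p\,\rceil$ gives (A2). For (A3), take

$$
k=\Big\lfloor\frac{\varepsilon\log p}{4b\log D}\Big\rfloor,\qquad w=\big\lceil D^{1+4b/\varepsilon}\big\rceil .
$$

If $D\le p^c$ with $c$ small, then $k\ge1$, $2k\le D$, and $D^2\le w\le p/2$ for both choices of $w$. Moreover,

$$
D^{2bk}\le p^{\varepsilon/2},\qquad (2k/w)^k\le D^{-4bk/\varepsilon}\le p^{-1/2}.
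$$

Substitution in (B1) gives (A3). ∎

## References

[1] R. Carmona, A. Klein, and F. Martinelli, Commun. Math. Phys. **108**, 41 (1987).

[2] V. Bucaj, D. Damanik, J. Fillman, V. Gerbuz, T. VandenBoom, F. Wang, and Z. Zhang, Trans. Amer. Math. Soc. **372**, 3619 (2019); arXiv:1706.06135.

[3] L. Dal Negro, Y. Zhu, Y. Chen, M. Prado, and F. A. Pinheiro, *Wave localization in number-theoretic landscapes*, arXiv:2208.10239.

[4] C. Remling, Ann. of Math. **174**, 125 (2011).

[5] J. Bourgain, *Moebius Schrödinger*, arXiv:1012.5217.

[6] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980).

[7] A. Avila and D. Damanik, *Pure point spectrum is generic*, arXiv:2606.12121.

[8] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[9] C. Mauduit and A. Sárközy, Acta Arith. **82**, 365 (1997).

[10] A. S. Bandeira, M. Fickus, D. G. Mixon, and J. Moreira, *Derandomizing restricted isometries via the Legendre symbol*, arXiv:1406.4089.

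[11] H. Iwaniec and E. Kowalski, *Analytic Number Theory* (AMS, 2004), Chap. 11.

[12] J. Tsay, Taiwanese J. Math. **3**, 291 (1999).

[13] M. Goldstein and W. Schlag, Ann. of Math. **154**, 155 (2001).

[14] D. A. Burgess, J. London Math. Soc. **38**, 253 (1963).

[15] F. Klopp and J. Schenker, *On the spatial extent of localized eigenfunctions for random Schrödinger operators*, arXiv:2105.13215.

[16] E. Diez, F. Izrailev, A. Krokhin, and A. Rodriguez, *Symmetry-induced tunnelling in one-dimensional disordered potentials*, arXiv:0709.3865.

[17] H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989).

[18] H. Davenport and P. Erdős, Publ. Math. Debrecen **2**, 252 (1952).
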